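\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{main}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vB}{\mathcal{B}}
\newcommand{\vG}{\mathcal{G}}
\newcommand{\vL}{\mathcal{L}}
\newcommand{\vM}{\mathcal{M}}
\newcommand{\vN}{\mathcal{N}}
\newcommand{\vO}{\mathcal{O}}
\newcommand{\vR}{\mathcal{R}}
\newcommand{\vT}{\mathcal{T}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tp}{\mathrm{tp}}
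\newcommand{\rot}{\mathrm{rot}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title{Graphs of circularly-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when circular orderings of the vertex groups of an arbitrary graph of groups extend to its fundamental group. This generalizes the amalgamation theorem of Clay and Ghaswala and answers their question about an intrinsic criterion: such a criterion can be given using the bounded Euler class, and it fails for the ordinary Euler class. For a $3$-manifold cut along tori, we reduce the criterion to a finite recursion on sets of boundary slopes.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{left ordering} of a group is a total order preserved by left multiplication, and a \emph{circular ordering} is a cyclic order with the same invariance. For countable groups, these structures are the algebraic counterparts of faithful orientation-preserving actions on the line and on the circle.

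When a group is assembled from ordered subgroups, one would like to know whether their orderings have a common extension. For left orderings this was settled by Bludov and Glass \cite{BG} for amalgams and HNN extensions, and by Chiswell \cite{Ch} for graphs of groups. Their criterion asks that the given orderings lie in families that are \emph{normal} (closed under conjugation) and \emph{compatible} (the two ends of each edge induce the same set of orderings on the edge group).

For circular orderings less is known. Baik and Samperton \cite{BS} treated free products. The main theorem of Clay and Ghaswala \cite[Theorem 1]{CG} says that circular orderings extend to an amalgam exactly when their lifts extend to a left ordering of an amalgam of central extensions. They also showed that compatible normal families of circular orderings with constant Euler class are necessary, and that they are sufficient when the restriction maps on $H^1(\,\cdot\,;\ZZ)$ are surjective \cite[Propositions 4.4 and 4.9]{CG}. They asked for conditions that do not mention lifts, and in particular whether surjectivity can be dropped \cite[Question 4.11]{CG}. Later work has addressed special edge groups. Ba and Clay \cite{BaC2} amalgamated along cyclic subgroups, and McDonough \cite{McD} circularly ordered graphs of groups with convex edge groups.

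We give a criterion with no restriction on the graph or the groups. Call two circular orderings \emph{semiconjugate} if they have the same bounded Euler class, and write $\SC(c)$ for the semiconjugacy class of $c$. Given a graph of groups $\vG$ with maximal tree $Y_0$, say that circular orderings $c_v$ of the vertex groups \emph{match} if the two orderings induced on each edge group are equal for edges in $Y_0$ and semiconjugate for the other edges. Matching orderings determine a graph $\wt\vG$ of left-ordered central extensions (Construction \ref{lifted-graph}).

\begin{main}\label{main}
Let $\vG$ be a graph of groups with maximal tree $Y_0$ and circularly-ordered vertex groups $(G_v,c_v)$. The following are equivalent:
\begin{enumerate}
\item Some circular ordering of $\pi_1(\vG,Y_0)$ restricts to $c_v$ on every $G_v$.
\item The $c_v$ match, and there are compatible normal families $\vR_v$ with $c_v\in\vR_v\subset\SC(c_v)$.
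\item The $c_v$ match, and some left ordering of $\pi_1(\wt\vG,Y_0)$ extends the lift of every $c_v$.
\end{enumerate}
\end{main}

For an amalgam, the equivalence of (1) and (3) is the theorem of Clay and Ghaswala, while the sufficiency of (2) is new. When the graph has cycles, a left ordering as in (3) need not descend to a circular ordering, because a stable letter can exceed every power of the central generator. We therefore do not apply the theorems of Bludov--Glass and Chiswell. We prove a version of them that controls cofinality (Proposition \ref{extension}).

Semiconjugacy in (2) cannot be weakened to equality of ordinary Euler classes, even if one asks only for circular orderability. Thus the second part of \cite[Question 4.11]{CG} has a negative answer.

\begin{main}\label{counter}
There are torsion-free virtually abelian groups $G_1,G_2$ with a common subgroup $H\cong\ZZ^4$, and nonempty compatible normal families of circular orderings of $G_1$ and $G_2$, all with Euler class zero, such that $G_1*_HG_2$ is not circularly-orderable.
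\end{main}

Our main application is to \cite[Problem 1.3]{CG}, which originates in \cite{BS} and asks when circular orderings of the geometric pieces of a $3$-manifold extend. Let $M$ be a compact, connected, orientable, irreducible $3$-manifold, cut into pieces $M_v$ along a nonempty finite family of disjoint incompressible tori. Let $c_v$ be a circular ordering of $G_v=\pi_1(M_v)$. An edge $e$ of the dual graph leaving $v$ corresponds to a torus $T_e\subset\partial M_v$, on which the conjugates of $c_v$ determine a set $S_e(c_v)$ of slopes. In Definition \ref{allowed} we define a set $D_e$ of slopes allowed by the far side of $T_e$. It depends only on the gluing maps and the classes $\SC(c_w)$, and it is obtained one piece at a time, starting from the leaves of the graph.

A circular ordering is \emph{linear} if it is induced by a left ordering. Call $c_v$ \emph{exceptional} if $\partial M_v$ is connected and $c_v$ is linear on a finite-index subgroup $B$ with $G_v=\pi_1(\partial M_v)B$.

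\begin{main}\label{manifolds}
The orderings $c_v$ extend to a circular ordering of $\pi_1(M)$ if and only if they match and $S_e(c_v)\subset D_e$ for every vertex $v$ and every edge $e$ leaving $v$. If no $c_v$ is exceptional, they extend if and only if they match.
\end{main}

In dynamical terms, this leads to a gluing theorem in which only rotation numbers have to be compared.

\begin{corollary}\label{actions}
Let $\rho_v:G_v\to\mathrm{Homeo}_+(S^1)$ be homomorphisms. Whenever $\partial M_v$ is connected, assume that $\rho_v$ has no finite orbit on which $\pi_1(\partial M_v)$ acts transitively. Then $\pi_1(M)$ has a faithful orientation-preserving action on $S^1$ whose restriction to each $G_v$ is semiconjugate to $\rho_v$ if and only if the gluing maps preserve rotation numbers.
\end{corollary}

Using universal circle actions studied by Boyer, Gordon and Hu \cite{BGH}, we also obtain the following.

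\begin{corollary}\label{toroidal}
Let $T$ be an incompressible torus in a closed, connected, orientable, irreducible $3$-manifold $M$. Every linear circular ordering of $\pi_1(T)$ extends to $\pi_1(M)$. In particular, $\pi_1(M)$ is circularly-orderable.
\end{corollary}

For graph manifolds, the last sentence was conjectured in \cite{BaC2}. We recall an announcement of that sentence by Boyer, Gordon and Hu, for which we cannot supply a reference, and we claim no priority for it.

Section \ref{background} collects what we need about lifts and semiconjugacy. Theorem \ref{main} is proved in Section \ref{graphs} and Theorem \ref{counter} in Section \ref{euler}. Section \ref{special} describes edge groups for which matching is enough, and Section \ref{three} deals with $3$-manifolds.

\section{Background and semiconjugacy}\label{background}

We identify a left ordering of $G$ with its positive cone $P=\{g\mid g>id\}$. The set $\LO(G)\subset 2^G$ of left orderings is a compact Hausdorff space \cite{Si}, and the pullback $\phi^*$ by an injective homomorphism $\phi$ is continuous. Two positive cones, one contained in the other, are equal. A subset of a totally ordered set is \emph{cofinal} if every point lies weakly between two of its elements. A group element is cofinal if the subgroup it generates is.

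A circular ordering of $G$ is a left-invariant homogeneous $2$-cocycle $c:G^3\to\{0,\pm1\}$ that vanishes exactly on triples with a repeated entry. A left ordering induces a linear circular ordering, whose value on a triple of distinct elements is the sign of the permutation that sorts it. The left ordering is recovered as $\{g\mid c(g^{-1},id,g)=1\}$. A set of left or circular orderings is \emph{normal} if it is invariant under pullback by inner automorphisms.

\begin{construction}[\cite{Ze}]\label{lift}
Given $(G,c)$, put $f_c(g,h)=1$ if $gh=id\neq g$ or $c(id,gh,g)=1$, and $f_c(g,h)=0$ otherwise. The \emph{lift} $\wt G_c$ is the set $\ZZ\times G$ with product $(n,g)(m,h)=(n+m+f_c(g,h),gh)$. It is left-ordered by $P_c=\{(n,g)\mid n\geq0\}\sm\{id\}$, and $z=(1,id)$ is central, positive and cofinal. The classes of $f_c$ in $H^2(G;\ZZ)$ and $H^2_b(G;\ZZ)$ are the \emph{Euler class} and the \emph{bounded Euler class} of $c$.
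\end{construction}

\begin{construction}[\cite{Ze}]\label{quotient}
Let $z$ be central, positive and cofinal in a left-ordered group $(\Gamma,P)$, and let $G=\Gamma/\langle z\rangle$. Each $g\in G$ has a unique lift $\sigma_P(g)$ with $id\leq\sigma_P(g)<z$. Sorting these lifts defines a circular ordering $\ol P$ of $G$.
\end{construction}

By \cite[Lemma 2.8 and Proposition 2.9]{CG}, we have $\ol{P_c}=c$ and
\begin{equation}\label{section}
\sigma_P(g)\sigma_P(h)=z^{f_{\ol P}(g,h)}\sigma_P(gh),
\end{equation}
and the map $(n,g)\mapsto z^n\sigma_P(g)$ identifies the ordered lift of $(G,\ol P)$ with $(\Gamma,P)$. The operation $P\mapsto\ol P$ is natural: it commutes with pullback by injective homomorphisms that send $z$ to $z$.

For $g\in\Gamma$, let $\lfloor g\rfloor_P$ be the integer $n$ with $z^n\leq g<z^{n+1}$. By \eqref{section}, $\lfloor gh\rfloor_P-\lfloor g\rfloor_P-\lfloor h\rfloor_P\in\{0,1\}$. Hence the \emph{translation number}
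\[
\tau_P(g)=\lim_{n\to\infty}\lfloor g^n\rfloor_P/n
\]
is a homogeneous quasimorphism with $0\leq\tau_P(g)-\lfloor g\rfloor_P\leq1$ and $\tau_P(zg)=1+\tau_P(g)$. Like every homogeneous quasimorphism, it is conjugation-invariant and restricts to a homomorphism on amenable subgroups \cite[Chapter 2]{Cal}. We write $\tau_c=\tau_{P_c}$, or simply $\tau$. It descends to the \emph{rotation number} $\rot_c:G\to\RR/\ZZ$.

\begin{definition}
Circular orderings $c,c'$ of $G$ are \emph{semiconjugate} if $f_c-f_{c'}=\delta b$ for a bounded function $b:G\to\ZZ$, where $\delta b(g,h)=b(g)+b(h)-b(gh)$. We set
\[
\vO(c)=\{P\in\LO(\wt G_c)\mid g\in P\text{ whenever }\tau_c(g)>0\}.
\]
\end{definition}

The terminology comes from Ghys' theorem that two circle actions are semiconjugate exactly when their bounded Euler classes agree \cite{Gh}. Ba and Clay \cite{BaC1} developed semiconjugacy for orderings of arbitrary groups. The next lemma puts standard facts from these sources in the form we need.

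\begin{lemma}\label{classes}
Let $(G,c)$ be a circularly-ordered group.
\begin{enumerate}
\item The set $\vO(c)$ is closed and normal. It consists of the $P$ for which $z$ is positive and cofinal and $\tau_P=\tau_c$.
\item For $c'\in\SC(c)$ there is a unique equivalence of extensions $\wt G_c\to\wt G_{c'}$ that preserves translation numbers.
\item The map $P\mapsto\ol P$ is a bijection $\vO(c)\to\SC(c)$. In particular, $\SC(c)$ is normal.
\item If $G$ is amenable, then $c'\in\SC(c)$ if and only if $\rot_{c'}=\rot_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The defining condition is closed and conjugation-invariant. If $P\in\vO(c)$ and $m<\tau_c(g)<n$, then $z^m<g<z^n$ in $P$. Thus $z$ is positive and cofinal and $|\lfloor\,\cdot\,\rfloor_P-\tau_c|\leq1$, so $\tau_P=\tau_c$. Conversely, if $\tau_P(g)>0$ then $g^n>z$ for large $n$, so $g\in P$.

(2) If $f_c-f_{c'}=\delta b$ with $b$ bounded, then $\Phi(n,g)=(n+b(g),g)$ is an equivalence. It changes $\lfloor\,\cdot\,\rfloor$ by a bounded amount, so it preserves $\tau$. It is unique because distinct lifts of an element have distinct translation numbers.

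(3) For $P\in\vO(c)$ we have $\sigma_P(g)=(-b(g),g)$, where $b(g)=\lfloor(0,g)\rfloor_P$. The function $b$ is bounded by (1), and \eqref{section} gives $f_c-f_{\ol P}=\delta b$. So $\ol P\in\SC(c)$. A bounded function is determined by its coboundary, and $b$ determines $P$, so the map is injective. It is surjective because $\Phi^*P_{c'}$ maps to $c'$. Normality of $\SC(c)$ follows from naturality.

(4) One direction follows from (2). For the other, $\tau_c$ is a homomorphism, so the bounded function $u_c(g)=\tau_c(0,g)$ satisfies $\delta u_c=f_c$. If $\rot_c=\rot_{c'}$, then $u_c-u_{c'}$ is integer-valued.
\end{proof}

\begin{lemma}\label{linear}
Suppose that $P\in\vO(c)$ and that $\tau$ vanishes on a subgroup $C\subset\wt G_c$. Then $C$ injects into $G$, and on its image $\ol P$ is the linear ordering induced by $P\cap C$.
\end{lemma}
\begin{proof}
Clearly $C\cap\langle z\rangle$ is trivial. For $k,k'\in C$ we have $\tau(k^{-1}zk')=1$, so $k<zk'$. The lift chosen by $\sigma_P$ is therefore $k$ if $k\geq id$ and $zk$ otherwise. Sorting these lifts moves the negative elements of $C$, in order, to the end. This does not change the cyclic order.
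\end{proof}

Applied to a lexicographically ordered direct product $\ZZ\times G$, the lemma shows that linear orderings have zero Euler class and zero rotation numbers, and that they form a single semiconjugacy class.

A \emph{graph of groups} $\vG$ has an underlying connected graph, in which an oriented edge $e$ runs from $e^-$ to $e^+$ and has a reverse $\bar e\neq e$. It consists of groups $G_v$ and $G_e=G_{\bar e}$ with injections $\phi_e:G_e\to G_{e^-}$. For a maximal tree $Y_0$, the group $\pi_1(\vG,Y_0)$ is generated by the $G_v$ and letters $t_e$, subject to
\[
t_{\bar e}=t_e^{-1},\qquad t_e\phi_e(h)t_e^{-1}=\phi_{\bar e}(h)\quad(h\in G_e),\qquad t_e=id\quad(e\in Y_0).
\]
Each $G_v$ embeds in this group, and a subgroup that meets all conjugates of all $G_v$ trivially is free \cite{Se}. Sets $\vN_v$ of orderings of the $G_v$ are \emph{compatible} if $\phi_e^*\vN_{e^-}=\phi_{\bar e}^*\vN_{e^+}$ for every $e$. When the edge is clear, we suppress $\phi_e$ and $\phi_{\bar e}$.

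\begin{construction}\label{lifted-graph}
Suppose that the orderings $c_v$ match. Let $(\wt G_v,P_v)$ be the lift of $(G_v,c_v)$. For each edge, identify the lifts of $(G_e,\phi_e^*c_{e^-})$ and $(G_e,\phi_{\bar e}^*c_{e^+})$ by Lemma \ref{classes}(2), and call the result $\wt G_e$. The injections $\wt\phi_e(n,h)=(n,\phi_e(h))$ preserve $z$ and $\tau$, and they define a graph of groups $\wt\vG$. For $e\in Y_0$ we have $\wt\phi_e^*P_{e^-}=\wt\phi_{\bar e}^*P_{e^+}$. The presentation shows that the elements $z\in\wt G_v$ become a single central element of $\pi_1(\wt\vG,Y_0)$, and that the quotient by $\langle z\rangle$ is $\pi_1(\vG,Y_0)$.
\end{construction}

\section{Circularly ordering graphs of groups}\label{graphs}

As in \cite{BG}, the aim is to let the vertex groups act on ordered sets so that the two actions of each edge group are isomorphic. We build these sets one orbit at a time, inserting each new orbit between points that are already present.

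\subsection{Cuts and maximal families}

A \emph{$G$-chain} is a nonempty totally ordered set with a free order-preserving action of $G$. The \emph{type} of a point $x$ is $\tp(x)=\{g\mid gx>x\}\in\LO(G)$, so $\tp(gx)=g\,\tp(x)g^{-1}$. If all types lie in $\vN\subset\LO(G)$, we speak of an \emph{$\vN$-chain}. For example, $(G,P)$ is an $\vN$-chain if $\vN$ is normal and contains $P$.

A \emph{cut} is a downward closed subset of a chain. It is \emph{proper} if neither it nor its complement is empty. Cuts are totally ordered by inclusion, and $\dn S$ denotes the smallest cut containing $S$. Let $\St(\kappa)$ be the stabilizer of a cut $\kappa$. If $Q$ is a left ordering of a subgroup containing $\St(\kappa)$, then
\[
\kappa*Q=\{g\in G\mid g\kappa\supsetneq\kappa\}\cup(Q\cap\St(\kappa))
\]
is a left ordering of $G$ in which $\St(\kappa)$ is convex. Note that $g(\kappa*Q)g^{-1}=(g\kappa)*(gQg^{-1})$.

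\begin{lemma}\label{cuts}
Let $G$ be a group.
\begin{enumerate}
\item If $\vN\subset\LO(G)$ is closed and $\kappa$ is a cut in an $\vN$-chain, then $\kappa*P=P$ for some $P\in\vN$.
\item Let $P\in\LO(G)$, and let $B\subset H\subset G$ be subgroups with $B$ convex in $(H,P\cap H)$. For the cut $\kappa=\dn B$ of $(G,P)$ we have
\[
(\kappa*Q)\cap H=\big((P\cap H)\sm B\big)\cup(Q\cap B).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\kappa$ is empty, any $P\in\vN$ will do. Otherwise let $P$ be a cluster point of the net $(\tp(x))_{x\in\kappa}$. If $g\kappa\supsetneq\kappa$, then $gx>x$ for all $x$ in the nonempty final segment $\kappa\sm g^{-1}\kappa$ of $\kappa$, so $g\in P$. Thus $\kappa*P\subset P$, and equality follows.

(2) The group $B$ stabilizes $\kappa$. An element $h\in(P\cap H)\sm B$ exceeds all of $B$. Hence $h\in h\kappa\sm\kappa$, which gives $h\kappa\supsetneq\kappa$ and $h^{-1}\kappa\subsetneq\kappa$.
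\end{proof}

Fix a graph of groups $\vG$. A union of compatible collections of normal families is again such a collection. So there is a largest one consisting of left orderings, which we denote by $\vM_v\subset\LO(G_v)$.

\begin{lemma}\label{saturated}
If $\kappa$ is a cut in an $\vM_v$-chain and $Q\in\vM_v$, then $\kappa*Q\in\vM_v$.
\end{lemma}
\begin{proof}
Continuous maps between compact Hausdorff spaces commute with taking closures. The closures of the $\vM_v$ are thus normal and compatible, so each $\vM_v$ is closed by maximality.

Let $\vM_v'$ be the set of all orderings $\kappa*Q$ as in the statement. These sets are normal, and by maximality it is enough to prove that they are compatible. Let $e$ run from $v$ to $w$, put $H=G_e$, and take $\kappa*Q\in\vM'_v$. By Lemma \ref{cuts}(1) there is $P\in\vM_v$ with $\kappa*P=P$. Then $B=H\cap\St(\kappa)$ is convex in $(H,P\cap H)$, and $\kappa*Q$ restricts on $H$ to $((P\cap H)\sm B)\cup(Q\cap B)$.

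Choose $P',Q'\in\vM_w$ that induce the same orderings of $H$ as $P,Q$, and let $\kappa'=\dn B$ in the $\vM_w$-chain $(G_w,P')$. By Lemma \ref{cuts}(2), $\kappa'*Q'\in\vM'_w$ induces the same ordering of $H$ as $\kappa*Q$. The same argument applies to $\bar e$.
\end{proof}

\begin{lemma}\label{orbit}
Let $e$ run from $v$ to $w$, and let $R\in\phi_e^*\vM_v$. Let $\kappa$ be a cut in an $\vM_w$-chain $X$ such that $\phi_{\bar e}(h)\kappa\supset\kappa$ for all $h\in R$. Then $X$ extends to an $\vM_w$-chain $X\sqcup G_wy$ with
\[
\{p\in X\mid p<y\}=\kappa\qquad\text{and}\qquad\phi_{\bar e}^*\tp(y)=R.
\]
If $\kappa$ is proper, then $X$ is cofinal in the extension.
\end{lemma}
\begin{proof}
Choose $Q\in\vM_w$ with $\phi_{\bar e}^*Q=R$, and order a new free orbit $G_wy$ so that $\tp(y)=\kappa*Q$. For $p\in X$, declare $p<gy$ if $p\in g\kappa$, and $gy<p$ otherwise. Since $gy<g'y$ implies $g\kappa\subset g'\kappa$, this is a total order, and it is invariant. The new types lie in $\vM_w$ by Lemma \ref{saturated}. The hypothesis on $\kappa$ gives $R\subset\phi_{\bar e}^*(\kappa*Q)$, and hence equality. Finally, if $p\in\kappa$ and $q\in X\sm\kappa$, then $gp<gy<gq$ for all $g$.
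\end{proof}

\subsection{Extending partial actions}

\begin{definition}
A \emph{partial action} of $\vG$ consists of $\vM_v$-chains $X_v$, $\phi_e(G_e)$-invariant subsets $U_e\subset X_{e^-}$, and increasing bijections $\theta_e:U_e\to U_{\bar e}$ such that $\theta_{\bar e}=\theta_e^{-1}$ and $\theta_e(\phi_e(h)x)=\phi_{\bar e}(h)\theta_e(x)$. It is \emph{total} if $U_e=X_{e^-}$ for every $e$.
\end{definition}

\begin{proposition}\label{extension}
Every partial action $(X_v,\theta_e)$ extends to a total action $(X'_v,\theta'_e)$. If every $U_e$ is cofinal in $X_{e^-}$, the extension can be chosen so that every $X_v$ is cofinal in $X_v'$.
\end{proposition}
\begin{proof}
Let $e$ run from $v$ to $w$, where $v=w$ is allowed, and let $x\in X_v\sm U_e$. We first extend the partial action so that $\theta_e(x)$ is defined. Put
\[
R=\phi_e^*\tp(x),\qquad\lambda=\{u\in U_e\mid u<x\},\qquad\kappa=\dn\theta_e(\lambda)\subset X_w.
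\]
For $h\in R$ we have $h\lambda\supset\lambda$, so $h\kappa\supset\kappa$. Adjoin an orbit $G_wy$ by Lemma \ref{orbit}, and set $\theta_e(hx)=hy$ and $\theta_{\bar e}(hy)=hx$ for $h\in G_e$. This is well defined because the actions are free. The map $\theta_e$ is increasing on $G_ex$, since $x$ and $y$ both induce the ordering $R$. For $u$ in the old domain,
\[
u<x\iff\theta_e(u)\in\kappa\iff\theta_e(u)<y.
\]
By equivariance, $\theta_e$ is increasing on $U_e\cup G_ex$. We have thus obtained a larger partial action.

If all domains were cofinal, then $\kappa$ is proper. In that case the old chain $X_w$ is cofinal in the new one, and all domains remain cofinal.

Now well-order the pairs $(e,x)$ with $x$ in the original chain $X_{e^-}$. Apply this step to each pair for which $\theta_e(x)$ is still undefined, taking unions at limit stages. Then repeat the whole procedure countably many times. The union is a total action. Under the cofinality hypothesis, transfinite induction shows that every point added lies between two original points.
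\end{proof}

\begin{lemma}\label{ordering}
Suppose that $(X_v,\theta_e)$ is total, and that points $x_v\in X_v$ satisfy $\theta_e(x_{e^-})=x_{e^+}$ for all $e\in Y_0$. Identify the pointed chains $(X_v,x_v)$ along $Y_0$ with a single pointed ordered set $(X,x)$. Then $G=\pi_1(\vG,Y_0)$ acts on $X$, and $G$ has a left ordering $P\supset\{g\mid gx>x\}$ with $P\cap G_v=\tp(x_v)$ for all $v$.
\end{lemma}
\begin{proof}
Letting $t_e$ act by $\theta_e$ respects the defining relations. Every conjugate of a vertex group acts freely on $X$. The stabilizer of $x$ is therefore a free group, and so has a left ordering $Q$. Take $P=\{g\mid gx>x\}\cup Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use an auxiliary condition:
\begin{enumerate}
\item[(4)] The $c_v$ match, and there are compatible normal families $\vN_v\subset\LO(\wt G_v)$ with $P_v\in\vN_v$.
\end{enumerate}

Suppose that $c$ is as in (1), and let $\vR_v$ consist of the restrictions to $G_v$ of all conjugates of $c$. These families are normal. They lie in $\SC(c_v)$ by Lemma \ref{classes}(3), since restriction preserves semiconjugacy. The two embeddings of $G_e$ in $\pi_1(\vG,Y_0)$ differ by conjugation by $t_e$, so the families are compatible and the $c_v$ match. Thus (1) implies (2). Restricting conjugates in the same way shows that (3) implies (4). By naturality, the bijections of Lemma \ref{classes}(3) turn families as in (2) into families as in (4).

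It remains to deduce (1) and (3) from (4). We apply the preceding results to $\wt\vG$. By (4), each $X_v=(\wt G_v,P_v)$ is an $\vM_v$-chain. For $e\in Y_0$, put $U_e=\wt\phi_e(\wt G_e)$ and $\theta_e=\wt\phi_{\bar e}\wt\phi_e^{-1}$. This map is increasing because the $c_v$ match.

Choose one orientation of each remaining edge, and treat these edges in a well-ordered sequence, enlarging the chains as we go. Suppose that $e$ runs from $v$ to $w$. Put $R=\wt\phi_e^*P_v$, and in the current chain $X_w\supset\wt G_w$ consider the cut
\[
\kappa=\dn\{\wt\phi_{\bar e}(h)\mid h\in\wt G_e,\ h\leq_R id\}.
\]
This is the usual supremum formula for a semiconjugacy (cf.\ \cite{Gh,BaC1}). If $k\in R$, then $k\{h\leq_Rid\}=\{h\leq_Rk\}$ contains $\{h\leq_Rid\}$, so $k\kappa\supset\kappa$. If $h\leq_Rid$, then $\tau(h)\leq0$. Since $\wt\phi_{\bar e}$ preserves $\tau$, this gives $\wt\phi_{\bar e}(h)<z$. Hence $id\in\kappa$ and $z\notin\kappa$, so $\kappa$ is proper. Adjoin an orbit $\wt G_wy$ by Lemma \ref{orbit}, and define the increasing map $\theta_e(\wt\phi_e(h))=\wt\phi_{\bar e}(h)y$ on $U_e=\wt\phi_e(\wt G_e)$.

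The result is a partial action in which each $\wt G_v$ is cofinal in $X_v$. Thus one $\langle z\rangle$-orbit, and hence every one, is cofinal in $X_v$. Each $U_e$ is nonempty and $z$-invariant, so it is cofinal. Apply Proposition \ref{extension}, and then Lemma \ref{ordering} with $x_v=id$. We obtain an action of $\pi_1(\wt\vG,Y_0)$ on an ordered set in which $\langle z\rangle x$ is cofinal, together with a left ordering $P$ extending every $P_v$. This proves (3).

For each $g$ there is $n$ with $z^{-n}x<gx<z^nx$, and then $z^{-n}<g<z^n$ in $P$. So Construction \ref{quotient} gives a circular ordering $\ol P$ of $\pi_1(\vG,Y_0)$. Its restriction to $G_v$ is $\ol{P_v}=c_v$, which proves (1).
\end{proof}

\section{Normal families with constant Euler class}\label{euler}

\begin{proof}[Proof of Theorem \ref{counter}]
For $j=1,2$ let $K_j=\langle x_j,y_j\mid x_jy_jx_j^{-1}=y_j^{-1}\rangle$, and put $G_1=K_1\times K_2$. The elements
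\[
(a_1,a_2,a_3,a_4)=(x_1^2,y_1,x_2^2,y_2)
\]
form a basis of a normal subgroup $H\cong\ZZ^4$ with $G_1/H\cong(\ZZ/2\ZZ)^2$. Let $G_2=H\rtimes\langle t\rangle$, where $t$ has infinite order and $ta_it^{-1}=a_{i+1}$, with indices modulo $4$. Both groups are torsion-free and virtually abelian.

\smallskip
\noindent\textbf{The families.} Choose a cyclic shift of the list $(a_1,a_2,a_3,a_4)$ and a sign for each $a_i$. These choices give a lexicographic ordering of $H$ in which earlier entries dominate later ones. Let $\vL$ be the set of all such orderings. It is invariant under conjugation by both $G_1$ and $G_2$. Let $\vR_i$ consist of the circular orderings of $G_i$ with Euler class zero whose restriction to $H$ is induced by a member of $\vL$. These families are normal. To see that they are nonempty and compatible, we show that every $L\in\vL$ occurs on both sides.

On $G_2$, extend $L$ lexicographically using $G_2/H\cong\ZZ$, and take the induced linear ordering.

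On $G_1$, choose $j$ such that $x_j^2$ precedes $y_j$ in the list defining $L$. Every cyclic shift has such a $j$. Let $B_j=\langle H,x_j\rangle\cong K_j\times\ZZ^2$, and replace $x_j^2$ by $x_j$ in the list. The final segments of the list now generate a normal series of $B_j$ with infinite cyclic quotients, so $L$ extends to a left ordering $Q$ of $B_j$.

Let $\ell:G_1\to\ZZ$ be the exponent sum of $x_{3-j}$, so that $B_j=\ell^{-1}(2\ZZ)$. On the direct product $\Gamma=\ZZ\times G_1$, define $\psi(n,g)=2n+\ell(g)$. The kernel of $\psi$ projects isomorphically onto $B_j$. Order $\Gamma$ first by $\psi$ and then by $Q$. The element $z=(1,id)$ is positive and cofinal, and $\tau=\psi/2$. The quotient circular ordering of $G_1$ has Euler class zero because $\Gamma$ splits. By Lemma \ref{linear}, it is induced by $Q$ on $B_j$, and so by $L$ on $H$.

\smallskip
\noindent\textbf{The obstruction.} Suppose that $c$ is a circular ordering of $G_1*_HG_2$. The $a_i$ are all conjugate, and $y_1$ is conjugate to its inverse, so $2\,\rot_c(a_i)=0$ for all $i$. As $G_1$ is amenable, $\rot_c$ is a homomorphism on $G_1$. Its kernel $B$ contains the finite-index subgroup $H_0=\langle a_1^2,\dots,a_4^2\rangle$. Thus $G_1/B$ is a finite subgroup of $\RR/\ZZ$, and is cyclic. Since $G_1/H$ is not cyclic, there is $g\in B\sm H$. For some $j$ we have $gy_jg^{-1}=y_j^{-1}$. Also $g^4\in H_0$.

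The group $B$ is the image of the kernel of $\tau$ on the lift of $G_1$. By Lemma \ref{linear}, $c$ and all its conjugates are linear on $B$. In any left ordering of $H_0$, some $a_i^2$ is cofinal. After conjugating $c$ by a power of $t$, we therefore obtain a left ordering of $B$ in which $y_j^2$ is cofinal in $H_0$. Replacing $g$ by $g^{-1}$ if necessary, assume $g>id$, and choose $u\in\langle y_j^2\rangle$ with $u>g^4>g$. Then $u^{-1}=(g^{-1}u)g$ is a product of positive elements. This contradicts $u>id$.
\end{proof}

\section{Special cases of the extension theorem}\label{special}

Call a subgroup $H$ of $(G,c)$ \emph{flexible} if every ordering in $\SC(c|_H)$ extends to an ordering in $\SC(c)$. Equivalently, the restriction map $\vO(c)\to\vO(c|_H)$ is onto. This property depends only on $\SC(c)$.

\begin{proposition}\label{flexible}
Suppose that $\phi_e(G_e)$ is flexible in $(G_{e^-},c_{e^-})$ for every edge $e$.
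\begin{enumerate}
\item The $c_v$ extend to $\pi_1(\vG,Y_0)$ if and only if they match.
\item Suppose that the two orderings induced on each edge group are semiconjugate, and fix a vertex $u$. Then every member of $\SC(c_u)$ extends to a circular ordering of $\pi_1(\vG,Y_0)$ whose restriction to each $G_v$ lies in $\SC(c_v)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), take $\vR_v=\SC(c_v)$ in Theorem \ref{main}. For (2), move outward from $u$ along $Y_0$, using flexibility to choose matching representatives of the classes $\SC(c_v)$. Then apply (1).
\end{proof}

To verify flexibility we modify orderings at cuts.

\begin{lemma}\label{blowup}
Let $P\in\vO(c)$, and let $\kappa$ be a proper cut of $(\wt G_c,P)$. Then $\tau$ vanishes on $\St(\kappa)$, and $\kappa*Q\in\vO(c)$ for every $Q\in\LO(\St(\kappa))$.
\end{lemma}
\begin{proof}
Take $p\in\kappa$ and $q\notin\kappa$. If $\tau(g)>0$, then $\tau(q^{-1}g^np)>0$ for large $n$, so $g^np>q$. Hence $g^n\kappa\supsetneq\kappa$, and so $g\kappa\supsetneq\kappa$. Both claims follow.
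\end{proof}

Let $\wt H\subset\wt G_c$ be a subgroup, and let $B$ be a convex subgroup of $(\wt H,P\cap\wt H)$ on which $\tau$ vanishes. The cut $\dn B$ omits $z$, so it is proper. We call $(\dn B)*P^{-1}\in\vO(c)$ the \emph{reversal of $P$ along $B$}. By Lemma \ref{cuts}(2), it changes all signs in $B$ and no other signs in $\wt H$. This device appears in \cite[Proposition 11.5]{BC1} and \cite[Proposition 5.6]{CG}.

\begin{proposition}\label{examples}
A subgroup $H$ of $(G,c)$ is flexible in each of the following cases:
\begin{enumerate}
\item $H$ is the image of a proper convex subgroup $C$ of $(\wt G_c,P_c)$.
\item $H$ is amenable, and the kernel of $\rot_c|_H$ has finitely many left orderings.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\wt H$ be the preimage of $H$, and let $R\in\vO(c|_H)$.

In case (1), $z\notin C$, so $\tau$ vanishes on $C$ and $\wt H=C\times\langle z\rangle$. Then $(P_c\sm C)\cup(R\cap C)$ lies in $\vO(c)$ and extends $R$.

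In case (2), $A=\ker(\tau|_{\wt H})$ is convex in $\wt H$ and isomorphic to the kernel of $\rot_c|_H$. The orderings $R$ and $P_c$ agree on $\wt H\sm A$. By Tararin's theorem \cite[Theorem 5.2.1]{KM}, $A$ has a finite normal series with rank one torsion-free abelian quotients such that every left ordering of $A$ is lexicographic for this series. Reversals along suitable terms of the series therefore turn $P_c$ into an extension of $R$.
\end{proof}

\begin{remark}
By \cite[Lemma 5.3]{CG}, case (1) includes convex subgroups in the sense of that paper. Case (2) includes all locally cyclic subgroups. Thus \cite[Propositions 1.1 and 1.2]{CG} and the cyclic amalgamation result of \cite{BaC2} hold for all graphs of groups. For example, if $a,b\in G$ have the same order, then $c$ extends to $\langle G,t\mid tat^{-1}=b\rangle$ if and only if $\rot_c(a)=\rot_c(b)$.
\end{remark}

\section{Fundamental groups of $3$-manifolds}\label{three}

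Let $M$, $M_v$ and $(G_v,c_v)$ be as in the introduction. Fix base points, connecting paths and a maximal tree, so that $\pi_1(M)=\pi_1(\vG,Y_0)$. The edge group $G_e$ is the fundamental group of the torus $T_e\subset\partial M_{e^-}$, which is glued to $T_{\bar e}$. By Lemma \ref{classes}(4), two orderings of $G_e$ are semiconjugate exactly when their rotation numbers agree.

Write $\vO_v=\vO(c_v)$, and let $e$ leave $v$. The preimage $\wt G_e\subset\wt G_v$ of $G_e$ is nilpotent, so $\tau$ is a homomorphism on it. Let $A_e$ be its kernel, which embeds in $G_e$. Commutators in $\wt G_e$ lie in $\langle z\rangle\cap A_e$, so $\wt G_e$ is abelian.

A left ordering of $\ZZ^2$ has a \emph{slope}: the unique line in $\RR^2$ such that all lattice points strictly on one side are positive. The slope depends continuously on the ordering \cite{Si}. If $A_e$ has rank two, let $\PP_e$ be the circle of lines in $A_e\otimes\RR=H_1(T_e;\RR)$, and for $P\in\vO_v$ let $s_e(P)$ be the slope of $P\cap A_e$. Otherwise let $\PP_e$ be a single point and $s_e$ the constant map. Put
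\[
S_e(P)=\{s_e(gPg^{-1})\mid g\in\wt G_v\},\qquad S_e(c_v)=S_e(P_{c_v}).
\]
When the $c_v$ match, the gluing identifies $\PP_e$ with $\PP_{\bar e}$.

A \emph{successor} of $e$ is an edge $f\neq\bar e$ with $f^-=e^+$. Call $e$ \emph{outer} if no infinite sequence of successors starts at $e$. Equivalently, $T_e$ separates $M$ and the part of the graph beyond $e$ is a tree.

\begin{definition}\label{allowed}
Suppose that the $c_v$ match. If $e$ is not outer, set $D_e=\PP_e$. For outer edges, working inward from the leaves, set $D_e=s_{\bar e}(\vB_e)$, where
\[
\vB_e=\{P\in\vO_{e^+}\mid S_f(P)\subset D_f\text{ for every successor $f$ of $e$}\}.
\]
\end{definition}

By induction and compactness, every $D_e$ is closed.

\subsection{Slopes on a single piece}

The three lemmas below concern one piece and do not require matching. The first adds prescribed slopes to the argument of Burns and Hale \cite{BH}, as applied to $3$-manifolds in \cite{BRW}.

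\begin{lemma}\label{prescribe}
Let $N$ be a connected cover of $M_v$. Let $\vT$ be a set of torus components of $\partial N$, each covering some $T_e$, and choose a slope $\alpha_T$ on each $T\in\vT$. Suppose that $N$ is noncompact or that $\partial N\neq\bigcup\vT$. Then $\pi_1(N)$ has a left ordering $Q$ such that $j^*Q$ has slope $\alpha_T$ for every $T\in\vT$ and every $j:\pi_1(T)\to\pi_1(N)$ in the conjugacy class given by the inclusion.
\end{lemma}
\begin{proof}
Let $L\subset\pi_1(N)$ be nontrivial and finitely generated. We claim that there is a nonzero homomorphism $\psi_L:L\to\RR$ such that the linear extension of $\psi_Lj$ vanishes on $\alpha_T$ whenever $j(\pi_1(T))\subset L$.

The cover $N_L$ corresponding to $L$ is orientable and aspherical, and it is irreducible \cite{MSY}. Each such $j$ comes from a lift of $T$ to a component of $\partial N_L$, and each lift imposes one linear condition on $\psi_L$. Let $Z$ be a union of $k$ distinct lifts. Since $N_L$ is noncompact or has boundary outside $Z$, we have $H_3(N_L,Z;\RR)=0$. Thus $H_2(Z;\RR)$ injects into $H_2(N_L;\RR)$, and $k\leq b_2(L)$.

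By Scott's theorem \cite{Sc}, $N_L$ has a compact connected submanifold $W$ whose inclusion induces $\pi_1(W)\cong L$. After adding balls, we may assume that $\partial W$, which is nonempty, contains no spheres. Then
\[
1-b_1(L)+b_2(L)\leq1-b_1(W)+b_2(W)=\tfrac12\chi(\partial W)\leq0.
\]
Hence $k<b_1(L)$. There are fewer conditions than $\dim H^1(L;\RR)$, which proves the claim.

For a finite set $F\subset\pi_1(N)\sm\{id\}$, put $F_0=F$, $\psi_i=\psi_{\langle F_i\rangle}$ and $F_{i+1}=F_i\cap\ker\psi_i$. These sets decrease strictly until they are empty. Let $Q_F=\bigcup_i\{g\in F_i\mid\psi_i(g)>0\}$. This set has three properties.
\begin{enumerate}
\item[(a)] If $g,g^{-1}\in F$, then exactly one of them is in $Q_F$.
\item[(b)] If $g,h\in Q_F$ and $gh\in F$, then $gh\in Q_F$. Indeed, for the last $i$ with $g,h\in F_i$ we have $gh\in F_i$ and $\psi_i(gh)>0$.
\item[(c)] Let $a,b\in\pi_1(T)$ lie strictly on the same side of $\alpha_T$. If $F$ contains $j(a)$, $j(b)$ and the image under $j$ of a basis, then $j(a)\in Q_F$ if and only if $j(b)\in Q_F$. Indeed, for the last $i$ such that $F_i$ contains the image of the basis, we have $j(a),j(b)\in F_i$, and $\psi_ij$ has kernel exactly $\alpha_T$.
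\end{enumerate}
Let $Q$ be a cluster point of the net $(Q_F)$ in $2^{\pi_1(N)}$. It is a positive cone by (a) and (b), and it has the required slopes by (c).
\end{proof}

Given closed sets $\Sigma_f\subset\PP_f$ for the edges $f$ leaving $v$, define the closed normal family
\[
\vO_v(\Sigma)=\{P\in\vO_v\mid S_f(P)\subset\Sigma_f\text{ for all $f$ leaving $v$}\}.
\]

\begin{lemma}\label{slopes}
Let $P\in\vO_v(\Sigma)$.
\begin{enumerate}
\item Let $\kappa$ be a proper cut of $(\wt G_v,P)$, and let $Q\in\LO(\St(\kappa))$. Suppose that whenever $A_f$ has rank two and $gA_fg^{-1}\subset\St(\kappa)$, the ordering $g^{-1}Qg\cap A_f$ has slope in $\Sigma_f$. Then $\kappa*Q\in\vO_v(\Sigma)$.
\item Let $e$ leave $v$. Every $R\in\vO(c_v|_{G_e})$ with slope $s_e(P)$ extends to a member of $\vO_v(\Sigma)$. Here the slope condition is vacuous if $A_e$ has rank less than two.
\end{enumerate}
\end{lemma}
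\begin{proof}
(1) By Lemma \ref{blowup}, $\kappa*Q\in\vO_v$. By Lemma \ref{cuts}(1), it agrees outside $\St(\kappa)$ with some $P'\in\vO_v(\Sigma)$. Let $A=gA_fg^{-1}$ have rank two. If $A\subset\St(\kappa)$, the hypothesis controls the slope on $A$. Otherwise $A\cap\St(\kappa)$ is a proper convex subgroup of $A$, so it has rank at most one. Then $\kappa*Q$ and $P'$ have the same slope on $A$.

(2) The orderings $R$ and $P$ agree on $\wt G_e\sm A_e$. If $A_e$ has rank two, then $R$ is obtained from $P\cap\wt G_e$ by at most two reversals, along $A_e$ and along $A_e\cap s_e(P)$. If the rank is smaller, at most one reversal along $A_e$ is needed. An ordering and its opposite have the same slopes, so reversals preserve $\vO_v(\Sigma)$ by (1).
\end{proof}

The next lemma is a circular and relative form of results of Boyer and Clay \cite[Theorem 1.7 and Proposition 7.7]{BC2}. See also \cite[Section 3]{CL} for left orderings and several boundary components.

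\begin{lemma}\label{dichotomy}
Let $e$ leave $v$. Suppose that $\Sigma_e=\PP_e$ and that $s_e(\vO_v(\Sigma))$ is neither empty nor all of $\PP_e$. Then:
\begin{enumerate}
\item Every component of $\partial M_v$ other than $T_e$ is a torus $T_f$ with $\Sigma_f\neq\PP_f$.
\item The set $C=\tau^{-1}(0)\subset\wt G_v$ is a subgroup, its image in $G_v$ has finite index, and $\wt G_v=\wt G_eC$.
\item The set $S_e(P)$ is a single point for every $P\in\vO_v(\Sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypothesis implies that $A_e$ has rank two and that every $\Sigma_f$ is nonempty. Fix $\alpha\in\PP_e\sm s_e(\vO_v(\Sigma))$ and any $P\in\vO_v(\Sigma)$. Let $\kappa$ be the proper cut $\dn A_e$ of $(\wt G_v,P)$, and put $C=\St(\kappa)\supset A_e$. By Lemma \ref{blowup}, $\tau$ vanishes on $C$, so $C$ projects isomorphically onto a subgroup $\ol C\subset G_v$. Let $N$ be the corresponding cover of $M_v$.

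Let $T\subset\partial N$ be the torus over $T_e$ corresponding to the double coset $\ol CG_e$, and give it the slope $\alpha$. Let $\vT$ consist of $T$ and all torus components over those $T_f$ with $\Sigma_f\neq\PP_f$. Give each of the latter a slope in the appropriate $\Sigma_f$. If Lemma \ref{prescribe} applied, it would give $Q\in\LO(C)$ with $s_e(\kappa*Q)=\alpha$, and Lemma \ref{slopes}(1) would give $\kappa*Q\in\vO_v(\Sigma)$. This is impossible, so $N$ is compact and $\partial N=\bigcup\vT$.

This proves (1) and shows that $\ol C$ has finite index. Moreover $T$ is the whole preimage of $T_e$, so $G_v=\ol CG_e$ and $\wt G_v=\wt G_eC$. If $\tau(g)=0$, then some power $g^n$ with $n\geq1$ lies in $\langle z\rangle C$, and hence in $C$. From $g^n\kappa=\kappa$ we get $g\kappa=\kappa$. Thus $C=\tau^{-1}(0)$, which proves (2). In particular, $C$ does not depend on $P$.

Since $\wt G_v=\wt G_eC$ and $\wt G_e$ is abelian, it suffices for (3) to show that $s_e(kPk^{-1})=s_e(P)$ for $k\in C$. As $k\in k\kappa=\kappa$, we have $k\leq a$ for some $a\in A_e$. The same argument, applied to the ordering $kPk^{-1}$ and the element $k^{-1}$, gives $a'\in A_e$ with $id\leq a'k$ in $P$. Thus $a'^{-1}\leq k\leq a$. If $b\in A_e$ lies strictly on the positive side of $s_e(P)$, then for large $n$
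\[
b^nk\geq b^na'^{-1}>a\geq k.
\]
So $b\in kPk^{-1}$, and the two slopes agree.
\end{proof}

\begin{corollary}\label{one-piece}
If $G_e$ is not flexible in $(G_v,c_v)$, then $\partial M_v=T_e$ and conclusion (2) of Lemma \ref{dichotomy} holds. In particular, $c_v$ is exceptional.
\end{corollary}
\begin{proof}
Take $\Sigma_f=\PP_f$ for all $f$. By Lemma \ref{slopes}(2), $s_e(\vO_v)\neq\PP_e$. Now apply Lemmas \ref{dichotomy} and \ref{linear}.
\end{proof}

\subsection{Gluing the pieces}

\begin{proof}[Proof of Theorem \ref{manifolds}]
The second statement follows from Corollary \ref{one-piece} and Proposition \ref{flexible}(1). We prove the first.

Suppose that the $c_v$ extend. By Theorem \ref{main} and Lemma \ref{classes}(3), they match and there are compatible normal families $\vN_v$ with $P_v\in\vN_v\subset\vO_v$. We claim that $s_e(\vN_{e^-})\subset D_e$ for every $e$. Only outer edges need checking. If the claim holds for the successors of an outer edge $e$, then $\vN_{e^+}\subset\vB_e$ by normality. Hence $s_e(\vN_{e^-})=s_{\bar e}(\vN_{e^+})\subset D_e$. The claim follows by induction, and it gives $S_e(c_{e^-})\subset D_e$.

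Conversely, assume matching and the slope condition. Define $\vB_e$ for every edge by the formula in Definition \ref{allowed}, so that $P_{e^+}\in\vB_e$. An edge $e$ that is not outer has a successor $f$ that is not outer. Since $D_f=\PP_f$, Lemma \ref{dichotomy}(1) gives $s_{\bar e}(\vB_e)=\PP_e$. Therefore $D_e=s_{\bar e}(\vB_e)$ for all edges.

Call $e$ \emph{rigid} if $D_e\neq\PP_e$, and \emph{one-way} if $e$ is rigid and $\bar e$ is not. We have the following facts.
\begin{enumerate}
\item[(a)] Successors of a rigid edge are rigid, by Lemma \ref{dichotomy}(1).
\item[(b)] If $e$ is rigid and $P\in\vB_e$, then $S_{\bar e}(P)$ is a point, by Lemma \ref{dichotomy}(3).
\item[(c)] A successor $f$ of a one-way edge $e$ is one-way. This follows from (a), because $\bar e$ is a successor of $\bar f$.
\end{enumerate}
By (c), at most one one-way edge ends at each vertex. One-way edges are outer, so they belong to $Y_0$ and form no directed cycle. We can therefore define families $\vN_w$ recursively. If no one-way edge ends at $w$, put
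\[
\vN_w=\{P\in\vO_w\mid S_f(P)\subset D_f\text{ for all $f$ leaving $w$}\}.
\]
If the one-way edge $e$ ends at $w$, put
\[
\vN_w=\{P\in\vB_e\mid S_{\bar e}(P)\subset s_e(\vN_{e^-})\}.
\]
Each $\vN_w$ has the form $\vO_w(\Sigma)$ for closed sets $\Sigma_f$. It contains $P_w$. In the first case this is the hypothesis. In the second it follows by induction, since (b) and matching give $S_{\bar e}(P_w)=\{s_e(P_{e^-})\}$.

We check that $s_e(\vN_{e^-})=s_{\bar e}(\vN_{e^+})$ for every edge. By symmetry there are two cases.

\noindent\textbf{Case 1.} The edge $e$ is one-way. Then $s_e(\vN_{e^-})\subset D_e=s_{\bar e}(\vB_e)$, and the equality follows from (b) and the definition of $\vN_{e^+}$.

\noindent\textbf{Case 2.} Neither $e$ nor $\bar e$ is one-way. By (c), no one-way edge ends at $e^+$ or $e^-$. Thus $\vN_{e^+}=\{P\in\vB_e\mid S_{\bar e}(P)\subset D_{\bar e}\}$. It follows that $s_{\bar e}(\vN_{e^+})=D_e\cap D_{\bar e}$. This uses (b) if both edges are rigid, and is immediate if neither is. In the same way $s_e(\vN_{e^-})=D_e\cap D_{\bar e}$.

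By Lemma \ref{slopes}(2), the normal families $\vN_v\subset\vO_v$ are compatible. Their quotients satisfy Theorem \ref{main}(2), so the $c_v$ extend.
\end{proof}

\begin{example}
Matching is not enough in general. Take two twisted $I$-bundles over the Klein bottle, with fundamental groups $K_1,K_2$ as in Section \ref{euler}. Glue them by $x_1^2=x_2^2$ and $y_1=x_2^2y_2$. Let $c_1$ be linear. Let $c_2$ extend the induced ordering of the torus lexicographically, using the quotient $\ZZ/2\ZZ$ of $K_2$. The subgroup $\langle y_1\rangle$ is convex in every left ordering of $K_1$, so the first piece allows only the slope of $y_1$. But conjugating $c_2$ by $x_2$ gives the slope of $x_2^2y_2^{-1}$. Hence $c_1$ and $c_2$ match but do not extend.
\end{example}

\begin{remark}
If the far side of $T_e$ is a single piece with torus boundary and a linear ordering, then $D_e$ is its set of weakly order-detected slopes in the sense of \cite{BC2}. These sets are not known in general, and Theorem \ref{manifolds} does not compute them.
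\end{remark}

\begin{proof}[Proof of Corollary \ref{actions}]
Rotation numbers are invariant under semiconjugacy, which gives necessity.

For sufficiency, let $\Gamma_v$ be the group of pairs consisting of an element $g\in G_v$ and a lift of $\rho_v(g)$ to $\RR$. It is a central extension of $G_v$ by the unit translation $z$. The stabilizer of $0$ embeds in $G_v$, which is left-orderable by Lemma \ref{prescribe} with $\vT=\emptyset$. Let $P$ order $\Gamma_v$ first by the orbit of $0$ and then by a left ordering of this stabilizer. Then $z$ is positive and cofinal, and we put $c_v=\ol P$. Since $|\lfloor g\rfloor_P-g(0)|\leq1$, the function $\tau_P$ is the usual translation number. For the same reason, \eqref{section} shows that $f_{c_v}$ represents the bounded Euler class of $\rho_v$.

Suppose that some $G_e$ is not flexible in $(G_v,c_v)$, and let $C=\tau^{-1}(0)$ be the subgroup given by Corollary \ref{one-piece}. The orbit $C\cdot0$ is bounded, so $C$ fixes its supremum. The image of this point in $S^1$ has a finite $G_v$-orbit. The group $G_e=\pi_1(\partial M_v)$ acts transitively on this orbit because $\Gamma_v=\wt G_eC$. This contradicts the hypothesis.

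All edge groups are therefore flexible. By Lemma \ref{classes}(4) and Proposition \ref{flexible}(2), $\pi_1(M)$ has a circular ordering $c$ with $c|_{G_v}\in\SC(c_v)$ for all $v$. Its dynamical realization is a faithful action on $S^1$ whose bounded Euler class is represented by $f_c$. By Ghys' theorem, its restriction to $G_v$ is semiconjugate to $\rho_v$.
\end{proof}

For the last proof we use \cite[Theorem 1.5]{BGH} in the following case. Let $N\not\cong S^1\times D^2$ be an irreducible integer homology solid torus of genus $g(N)$. Then $\pi_1(N)$ has an orientation-preserving action on $S^1$ in which $\pi_1(\partial N)$ fixes a point, and in every lift of this action to $\RR$ the longitude has translation number $\pm(2g(N)-1)$. This action has no global fixed point, since such a point would give a lift with all translation numbers zero.

\begin{proof}[Proof of Corollary \ref{toroidal}]
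Cut $M$ along $T$. If $T$ does not separate, the single piece has disconnected boundary, and we give it the trivial action on $S^1$.

If $T$ separates, we choose for each piece $N$ an action with no global fixed point in which $\pi_1(T)$ fixes a point. If $H_1(N,\partial N)\neq0$, we let a nontrivial finite cyclic quotient of this group act by rotations. Otherwise $H^2(N;\ZZ)=0$ by duality. Since $\chi(N)=0$, the piece $N$ is then an integer homology solid torus. It is not a solid torus, because $T$ is incompressible, so we can use the action above. In either case $\pi_1(T)$ has rotation numbers zero, and so it fixes every finite orbit of $\pi_1(N)$ pointwise. Such an orbit has more than one point, so $\pi_1(T)$ is not transitive on it.

The preceding proof now gives orderings $c_v$ for which the edge groups are flexible and have rotation numbers zero. By Lemma \ref{classes}(4), any linear ordering of $\pi_1(T)$ is semiconjugate to the restriction of $c_u$, where $M_u$ is a piece adjacent to $T$. It extends to a member of $\SC(c_u)$ by flexibility, and then to $\pi_1(M)$ by Proposition \ref{flexible}(2).
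\end{proof}

\end{document}
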